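\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}\newcommand{\R}{\mathbb{R}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}\newcommand{\D}{\mathbb{D}}\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}\renewcommand{\P}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}\newcommand{\cL}{\mathcal{L}}\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cO}{\mathcal{O}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\bH}{\mathbf{H}}\newcommand{\dd}{\mathrm{d}}\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}\newcommand{\DOZZ}{C^{\rm DOZZ}}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\wick}[1]{{:}#1{:}}

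\title{A short proof of the conformal bootstrap in Liouville theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the bootstrap formula for the four-point function of Liouville conformal field theory on the sphere. The formula is due to Guillarmou, Kupiainen, Rhodes and Vargas, and we obtain it in the same range of parameters. A Hilbert--Schmidt estimate on the dilation semigroup shows that the resolvent of the Hamiltonian is a finite sum of plane waves, up to a remainder that does not contribute to the spectral measure. The DOZZ formula and a change of variables in a Mellin transform then determine the coefficients of these waves.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
The conformal bootstrap \cite{BPZ} predicts that the four-point functions of a two-dimensional conformal field theory can be assembled from its three-point functions and from universal power series, the conformal blocks. For Liouville conformal field theory (LCFT) the prediction was made explicit in \cite{CT,DO,ZZ}. The correlation functions were defined probabilistically in \cite{DKRV}, and the three-point functions were computed in \cite{KRV}. Guillarmou, Kupiainen, Rhodes and Vargas \cite{GKRV} then proved the bootstrap formula.

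Their proof has three long parts. The first constructs the quadratic form of the Hamiltonian, whose potential is not a function when $\gamma\geq\sqrt2$. The second builds parametrices to continue the resolvent across the spectrum. The third proves Ward identities with stress-energy insertions at very negative real weights, and carries them back to the spectrum with the help of auxiliary vertex operators. The proof given here needs none of the three.

\subsection{Probabilistic construction of LCFT}
Fix $\gamma\in(0,2)$ and $\mu>0$, and set
\[
Q=\tfrac2\gamma+\tfrac\gamma2,\qquad \Delta_\alpha=\tfrac\alpha2\big(Q-\tfrac\alpha2\big),\qquad |x|_+=\max(|x|,1).
\]
Let $X$ be the Gaussian free field (GFF) with covariance $G(x,y)=\ln\frac{|x|_+|y|_+}{|x-y|}$. Its multiplicative chaos is
\[
M_\gamma(\dd x)=\lim_{\eps\to0}e^{\gamma X_\eps(x)-\frac{\gamma^2}2\E X_\eps(x)^2}|x|_+^{-4}\dd x .
\]
For real weights with $\alpha_i<Q$ and $\sum\alpha_i>2Q$, the correlation functions of \cite{DKRV}, normalized as in \cite{GKRV}, are
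\begin{multline}\label{corr}
\Big\langle\prod_iV_{\alpha_i}(z_i)\Big\rangle_{\gamma,\mu}=\prod_i|z_i|_+^{-4\Delta_{\alpha_i}}\prod_{i<j}e^{\alpha_i\alpha_jG(z_i,z_j)}\\
\times\int_\R e^{(\sum_i\alpha_i-2Q)c}\,\E\exp\Big(-\mu e^{\gamma c}\int_\C e^{\gamma\sum_i\alpha_iG(z_i,x)}M_\gamma(\dd x)\Big)\dd c .
\end{multline}
An insertion at infinity is defined by multiplying by $|z_i|^{4\Delta_{\alpha_i}}$ and letting $z_i\to\infty$. In \eqref{corr} this removes the factor $|z_i|_+^{-4\Delta_{\alpha_i}}$ and sets $G(\infty,x)=\ln|x|_+$. By \cite[Theorem 3.5]{DKRV}, applying a M\"obius map $\psi$ to the points multiplies \eqref{corr} by $\prod_i|\psi'(z_i)|^{-2\Delta_{\alpha_i}}$. We write $\Delta_i=\Delta_{\alpha_i}$ and
\[
\cG(z)=\langle V_{\alpha_1}(0)V_{\alpha_2}(z)V_{\alpha_3}(1)V_{\alpha_4}(\infty)\rangle_{\gamma,\mu}.
\]

\subsection{DOZZ formula and conformal blocks}
The main theorem of \cite{KRV} states that, under the same conditions on the weights,
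\begin{equation}\label{dozz}
\langle V_{\alpha_1}(0)V_{\alpha_2}(1)V_{\alpha}(\infty)\rangle_{\gamma,\mu}=\tfrac12\DOZZ(\alpha_1,\alpha_2,\alpha).
\end{equation}
The meromorphic function $\DOZZ$ is recalled in Appendix \ref{app}.

Let $P>0$ and $\Delta=\Delta_{Q+iP}=(Q^2+P^2)/4$. For a partition $\nu=(\nu_1\geq\dots\geq\nu_j)$ put $|\nu|=\sum\nu_i$, $L_\nu=L_{\nu_1}\cdots L_{\nu_j}$ and $L_{-\nu}=L_{-\nu_j}\cdots L_{-\nu_1}$. Consider the Virasoro Verma module with central charge $1+6Q^2$ and highest weight vector $e$ of weight $\Delta$. Its Shapovalov matrix at level $n$ is defined by $L_\nu L_{-\nu'}e=S_P(\nu,\nu')e$ for $|\nu|=|\nu'|=n$, and is real and symmetric. By the Kac determinant formula \cite[Lecture 8]{KR}, it can be singular only if $4\Delta=Q^2-(j\frac\gamma2+l\frac2\gamma)^2$ with integers $j,l\geq1$. These values are nonpositive, so $S_P$ is invertible. Set
\begin{equation}\label{omega}
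\omega_{12}(\nu)=\prod_i\Big(\Delta+\sum_{l<i}\nu_l-\Delta_1+\nu_i\Delta_2\Big),
\end{equation}
and define $\omega_{43}$ in the same way from $(\Delta_4,\Delta_3)$. The conformal block is the formal series
\[
\mathcal F_P(z)=\sum_{n\geq0}\beta_n(P)z^n,\qquad \beta_n(P)=\sum_{|\nu|=|\nu'|=n}\omega_{12}(\nu)S_P^{-1}(\nu,\nu')\omega_{43}(\nu')\in\R .
\]

\subsection{Main result}
\begin{theorem}[{\cite[Theorem 1.1]{GKRV}}]\label{main}
Let $\gamma\in(0,2)$, $\mu>0$ and $\alpha_1,\dots,\alpha_4<Q$, with $\alpha_1+\alpha_2>Q$ and $\alpha_3+\alpha_4>Q$. For almost every $P>0$ the series $\mathcal F_P$ converges in the open unit disc. For $0<|z|<1$,
\begin{multline*}
\cG(z)=\frac1{8\pi}\int_0^\infty\DOZZ(\alpha_1,\alpha_2,Q-iP)\,\DOZZ(Q+iP,\alpha_3,\alpha_4)\\
\times|z|^{2(\Delta_{Q+iP}-\Delta_1-\Delta_2)}|\mathcal F_P(z)|^2\dd P,
\end{multline*}
and the integral converges absolutely.
\end{theorem}

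As in \cite{GKRV}, crossing symmetry follows from M\"obius covariance whenever the hypotheses hold in both channels. That paper also proves results that we neither use nor reprove, such as the meromorphic continuation of the resolvent and of the scattering matrix.

\subsection{Relation to earlier work}
The framework is that of \cite{GKRV}. From there we take the Hilbert space, the states, the dilation semigroup, and the idea of excluding eigenvalues by translating the zero mode. The Cauchy--Schwarz argument for the convergence of the blocks also appears there, where it is credited to Rychkov. Everything we need about these objects is proved below. The scattering picture goes back to \cite{CT,Tes}.

The operators $T_f$ attached to conformal maps, and their relation to the Virasoro generators, come from \cite{BGKRV,BGKR}. Those papers differentiate $T_f$ in the interacting theory, and Wu and Xu \cite{WX} derive Ward identities from that derivative. These works use the eigenstates constructed in \cite{GKRV}, as do the extensions of the bootstrap to other surfaces \cite{GKRV2,GRW}. We differentiate only a finite-dimensional Gaussian identity.

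The analytic tools are classical: comparison of semigroups through an identification operator, Stone's formula, Wiener's theorem and the virial argument \cite{RS}, and contour shifts on a cylindrical end \cite{Mel}. To our knowledge, the way they are combined here is new, as is the derivation of the Ward identities in Section \ref{sec:ward}.

\section{Outline of the proof}

\subsection{The argument}
Cutting the sphere along the unit circle writes $\cG$ as a scalar product $\langle u,u'\rangle$ of functions of the boundary field. Dilations act on these functions by a self-adjoint semigroup $e^{-t\bH}$, and $\bH$ has no eigenvalues (Section \ref{sec:hilbert}).

Let $c$ be the zero mode of the boundary field. The semigroup is close to the free one as $c\to-\infty$ and is small as $c\to+\infty$. A Fourier transform in $c$ therefore gives
\[
(\bH-\la)^{-1}u=1_{c<0}\sum_N\frac i{p_N}e^{-ip_Nc}a_N(p_N)+\text{remainder}
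\]
for $\la$ slightly above the real axis. The sum is finite and each amplitude $a_N$ is a polynomial in the nonzero modes. The remainder is controlled by Hilbert--Schmidt operators, so Wiener's theorem removes it from Stone's formula. This expresses $\langle u,u'\rangle$ through the amplitudes, provided they are continuous up to real $p$ (Section \ref{sec:scat}).

We obtain this continuity by computing the amplitudes (Section \ref{sec:ward}). For imaginary $p$, the amplitude $a_0$ is a three-point function. For the others, note that $(\bH-\la)^{-1}u$ is a Mellin transform in the position of $V_{\alpha_2}$. A conformal map acts on this transform by a change of variables, and it acts on the plane waves as in the free theory. Comparing the two actions gives the Ward identities. Section \ref{sec:proof} concludes.

\subsection{Notations and standard facts}
We write $\N=\{0,1,\dots\}$ and $\D$ for the open unit disc. Scalar products are linear in the first variable. The hypotheses of Theorem \ref{main} are in force throughout; they imply $0<\alpha_i<Q$. We fix
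\[
0<\delta<\min(\gamma/4,\ \alpha_1+\alpha_2-Q,\ \alpha_3+\alpha_4-Q).
\]
Besides Girsanov's theorem and the Markov property of the GFF \cite{She}, we use the following facts.

\emph{Multiplicative chaos} \cite{RV,Ber}. For nonempty open $A\subset\D$, the approximations of $M_\gamma(A)$ converge in $L^1$, the mean of $M_\gamma(A)$ is the area of $A$, and all negative moments of $M_\gamma(A)$ are finite.

\emph{Change of coordinates} \cite[Proposition 2.1]{DS}. Let $\phi$ be a GFF plus a continuous function, and let $\cM_\phi=\lim\eps^{\gamma^2/2}e^{\gamma\phi_\eps}\dd x$, where $\phi_\eps$ is the circle average. For $f$ conformal, $\cM_\phi$ is the image under $f$ of $\cM_{\phi\circ f+Q\ln|f'|}$. For $g$ continuous, $\cM_{\phi+g}=e^{\gamma g}\cM_\phi$.

\emph{Mehler's kernel.} Let $k_\varrho$ be the density of two standard Gaussians with correlation $\varrho$, with respect to the law $\mathsf n\otimes\mathsf n$ of two independent ones. Gaussian integration gives
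\begin{equation}\label{mehler}
\begin{aligned}
\iint k_\varrho^3\,\dd\mathsf n\,\dd\mathsf n&=(1-\varrho^2)^{-1}(1-4\varrho^2)^{-1/2}\qquad(0\le\varrho<\tfrac12),\\
\int k_\varrho(x,\cdot)^2\,\dd\mathsf n&\leq(1-\varrho^4)^{-1/2}e^{\varrho^2x^2}.
\end{aligned}
\end{equation}

\section{Hilbert space and dilation semigroup}\label{sec:hilbert}

\subsection{States}
We represent a boundary field by its harmonic extension to $\D$:
\[
h=c+\varphi,\qquad \varphi(z)=\sum_{n\geq1}(\varphi_nz^n+\bar\varphi_n\bar z^n),\qquad\varphi_n=\frac{x_n+iy_n}{2\sqrt n}.
\]
Under $\P$ the $x_n,y_n$ are independent standard Gaussians, so that $\varphi$ has covariance $G_\T(x,y)=-\ln|1-x\bar y|$. Put $\cH=L^2(\dd c\otimes\P)$. For $\kappa\geq0$, let $\cH_\kappa$ be the space with norm $\|F\|_\kappa=\|e^{\kappa|c|}F\|_\cH$.

Let $X_\D$ be the Dirichlet GFF of $\D$, with covariance $G_\D(x,y)=\ln\frac{|1-x\bar y|}{|x-y|}$. On the diagonal we use the convention $G_\D(x,x)=\ln(1-|x|^2)$. Put $\cM=\cM_{h+X_\D}$. The symbol $\E_h$ averages over $X_\D$ with $h$ fixed, while $\E$ also averages over $\varphi$. We may take $X|_\D=\varphi+X_\D$, and then $\cM=e^{\gamma c}M_\gamma$ on $\D$.

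For distinct points $z_j\in\D$ and weights $\alpha_j<Q$, define
\begin{multline*}
U_{\boldsymbol\alpha,\mathbf z}(h)=\exp\Big(-Qc+\sum_j\alpha_jh(z_j)+\tfrac12\sum_{j,l}\alpha_j\alpha_lG_\D(z_j,z_l)\Big)\\
\times\E_h\exp\Big(-\mu\int_\D e^{\gamma\sum_j\alpha_jG_\D(z_j,x)}\cM(\dd x)\Big).
\end{multline*}
Then
\begin{equation}\label{glue}
\int U_{\boldsymbol\alpha,\mathbf z}\,U_{\boldsymbol\alpha',\mathbf z'}\,\dd c\,\dd\P=\prod_{z_j'\neq0}|z'_j|^{-4\Delta_{\alpha_j'}}\Big\langle\prod_jV_{\alpha_j}(z_j)\prod_jV_{\alpha'_j}(1/\bar z'_j)\Big\rangle_{\gamma,\mu}.
\end{equation}
Indeed, on $\D$ the fields $X(x)$ and $X(1/\bar x)$ equal $\varphi$ plus two independent copies of $X_\D$. Remove the exponential of $\varphi$ on the left of \eqref{glue} by Girsanov's theorem. The result is \eqref{corr}, because $G(x,y)=G_\T(x,y)+G_\D(x,y)$ and $G(x,1/\bar y)=G_\T(x,y)$ for distinct $x,y\in\D$, while $G_\T+G_\D$ vanishes on the diagonal.

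The states we need are, for $0<|w|<1$,
\[
u_w=|w|^{2\Delta_1+2\Delta_2}U_{(\alpha_1,\alpha_2),(0,w)},\qquad u'_w=|w|^{2\Delta_4+2\Delta_3}U_{(\alpha_4,\alpha_3),(0,w)}.
\]
Every statement about $u_w$ below has an analogue for $u'_w$. By \eqref{glue} and covariance under dilations,
\begin{equation}\label{fourpoint}
\langle u_w,u'_r\rangle=|wr|^{2\Delta_1+2\Delta_2}\,\cG(wr),\qquad 0<r<1 .
\end{equation}

\begin{lemma}\label{states}
For each $r<1$, $\sup_{0<|w|\leq r}\|u_w\|_\delta<\infty$.
\end{lemma}
\begin{proof}
We have $\alpha_1,\alpha_2>0$, $G_\D\geq0$ off the diagonal, and $2\Delta_1+2\Delta_2-\alpha_1\alpha_2=2\Delta_{\alpha_1+\alpha_2}>0$. Hence
\[
0\leq u_w\leq e^{(\alpha_1+\alpha_2-Q)c}\,e^{\alpha_2\varphi(w)}\,\E_he^{-\mu\cM(\D)}.
\]
The moments of $e^{\alpha_2\varphi(w)}$ are bounded for $|w|\leq r$. Since $M_\gamma(\D)$ has all negative moments, $\E e^{-4\mu\cM(\D)}\leq C_j\min(1,e^{-jc})$ for every $j$. The Cauchy--Schwarz inequality and $\delta<\alpha_1+\alpha_2-Q$ give the claim.
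\end{proof}

\subsection{Action of conformal maps}
Let $f$ be univalent near $\overline\D$, with $f(0)=0$ and $D=f(\D)\subset\D$. By the Markov property, $X_\D=Y+X_D$, where $X_D$ is the Dirichlet GFF of $D$. The field $Y$ is independent of $X_D$, is harmonic in $D$, and has covariance $G_\D-G_D$. Define the random harmonic function
\[
h_f=(h+Y)\circ f+Q\ln|f'|
\]
and the operator
\begin{equation}\label{Tf}
T_fF(h)=e^{-Qc}\,\E_h\big[e^{Qh_f(0)}F(h_f)\,e^{-\mu\cM(\D\setminus D)}\big].
\end{equation}
We write $T_f^0$ when $\mu=0$, so that $|T_fF|\leq T_f^0|F|$. By conformal invariance of the Green function,
\begin{equation}\label{covY}
\E\big[Y(f(x))Y(f(y))\big]=G_\T(x,y)-G_\T(f(x),f(y))-\ln\Big|\frac{f(x)-f(y)}{x-y}\Big| .
\end{equation}
Adding covariances shows that $T^0_{f\circ g}=T^0_fT^0_g$.

\begin{lemma}\label{covariance}
For every $h$ and $0<|w|<1$,
\[
T_fu_w=\Big|\frac{wf'(0)}{f(w)}\Big|^{2\Delta_1}\Big|\frac{wf'(w)}{f(w)}\Big|^{2\Delta_2}u_{f(w)} .
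\]
\end{lemma}
\begin{proof}
It suffices to show that $T_fU_{\boldsymbol\alpha,\mathbf z}=\prod_j|f'(z_j)|^{2\Delta_{\alpha_j}}U_{\boldsymbol\alpha,f(\mathbf z)}$. Realize the Dirichlet field in $U_{\boldsymbol\alpha,\mathbf z}(h_f)$ as $X_D\circ f$. By the change of coordinates, the chaos integral in $U_{\boldsymbol\alpha,\mathbf z}(h_f)$ becomes $\int_De^{\gamma\sum_j\alpha_jG_D(f(z_j),x)}\cM(\dd x)$. The mass $\cM(\D\setminus D)$ depends only on $h$ and $Y$.

Now remove the factor $\exp\sum_j\alpha_jY(f(z_j))$ by Girsanov's theorem. This shifts $Y$ by $\sum_j\alpha_j(G_\D-G_D)(f(z_j),\cdot)$, so the two chaos terms combine into that of $U_{\boldsymbol\alpha,f(\mathbf z)}$. By \eqref{covY}, it also produces the constant
\[
\prod_j|f'(z_j)|^{-\alpha_j^2/2}\exp\Big(\tfrac12\sum_{j,l}\alpha_j\alpha_l\big[G_\D(f(z_j),f(z_l))-G_\D(z_j,z_l)\big]\Big).
\]
The term $Q\ln|f'|$ in $h_f$ contributes $\prod_j|f'(z_j)|^{Q\alpha_j}$, and $Q\alpha-\alpha^2/2=2\Delta_\alpha$.
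\end{proof}

\subsection{The Hamiltonian}
Write $T_t$ for $T_f$ when $f(z)=e^{-t}z$, and $R_\theta$ when $f(z)=e^{i\theta}z$. The $R_\theta$ form a unitary group commuting with the $T_t$, and Lemma \ref{covariance} gives
\begin{equation}\label{dil}
T_tR_\theta u_w=u_{e^{-t+i\theta}w}.
\end{equation}
The Fourier modes of $h+X_\D$ on the circle of radius $e^{-t}$ form a Markov process $Z_t=(c+B_t,\varphi^t)$. Here $B$ is a Brownian motion, and the coordinates $x_n,y_n$ of $\varphi^t$ are independent Ornstein--Uhlenbeck processes with correlation $e^{-nt}$. The process $Z$ is symmetric with respect to $\dd c\otimes\P$.

For $f(z)=e^{-t}z$ we have $h_f=Z_t-Qt$. Removing the weight $e^{QB_t}$ from \eqref{Tf} by Girsanov's theorem gives
\begin{equation}\label{FK}
T_tF(h)=e^{-Q^2t/2}\,\E_h\big[F(Z_t)e^{-\mu e^{\gamma c}M_t}\big],\qquad M_t=\int_{e^{-t}<|x|<1}|x|^{-\gamma Q}M_\gamma(\dd x).
\end{equation}
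By domination and Minkowski's inequality,
\begin{equation}\label{weighted}
\|T_tF\|_\kappa\leq e^{-Q^2t/2}\,\E[e^{\kappa|B_t|}]\,\|F\|_\kappa\leq2e^{-(Q^2-\kappa^2)t/2}\|F\|_\kappa .
\end{equation}

The free semigroup is $T_t^0=e^{-t\bH^0}$, where $\bH^0=\frac12(Q^2-\partial_c^2)+\mathbf P$ and $-\mathbf P$ is the Ornstein--Uhlenbeck generator. Let $\cP_{m,n}\subset L^2(\P)$ be the span of the Wick monomials $\wick{\prod_j\varphi_j^{k_j}\bar\varphi_j^{l_j}}$ with $\sum jk_j=m$ and $\sum jl_j=n$. These finite-dimensional spaces decompose $L^2(\P)$ orthogonally. On $\cP_{m,n}$ we have $\mathbf P=m+n$ and $R_\theta=e^{i(m-n)\theta}$. Let $\pi_{m,n}$ be the projection on $\cP_{m,n}$, and $\pi_N=\sum_{m+n=N}\pi_{m,n}$.

\begin{proposition}\label{hamiltonian}
We have $T_t=e^{-t\bH}$ for a self-adjoint operator $\bH\geq Q^2/2$ on $\cH$. This operator has no eigenvalues.
\end{proposition}
\begin{proof}
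Condition $M_t$ on $B$ and on the paths of the first $k$ modes. The $L^1$ convergence of the chaos and the identity $\gamma Q=2+\gamma^2/2$ show that the conditional expectation is $\int_0^te^{\gamma B_s}V_k(\varphi^s)\dd s$, where
\[
V_k(\varphi)=\int_0^{2\pi}e^{\gamma\varphi^{(k)}(\theta)-\frac{\gamma^2}2\E\varphi^{(k)}(\theta)^2}\dd\theta,\qquad\varphi^{(k)}(\theta)=2\Re\sum_{n\leq k}\varphi_ne^{in\theta}.
\]
This martingale converges almost surely to $M_t$. Put $V_{k,j}=\min(j,e^{\gamma c}V_k)$. The Feynman--Kac formula for bounded potentials and dominated convergence give
\begin{equation}\label{approx}
T_t=\lim_{k\to\infty}\lim_{j\to\infty}e^{-t(\bH^0+\mu V_{k,j})}\quad\text{strongly in }\cH .
\end{equation}
So $T_t$ is a self-adjoint semigroup with $\|T_t\|\leq e^{-Q^2t/2}$. It is strongly continuous by \eqref{FK}, since $M_t\to0$ as $t\to0$. This proves the first claim.

For the second claim we let $\mu$ vary and put $\mathbf R_\mu=\bH^{-1}=\int_0^\infty T_t\,\dd t$. Formula \eqref{FK} extends $\mathbf R_\mu$ to a bounded holomorphic family of operators on $\Re\mu>0$, so it is differentiable in norm. Fix $\psi\in\cH$ and let $\Phi(\mu)=\langle\mathbf R_\mu\psi,\psi\rangle$. Since $M_t>0$ almost surely, $\Phi(\mu)\to0$ as $\mu\to\infty$. Moreover $\Phi$ is convex on $(0,\infty)$. Indeed, by \eqref{approx} it is a pointwise limit of the functions
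\[
\langle(\bH^0+\mu V_{k,j})^{-1}\psi,\psi\rangle=\sup_{g\in\operatorname{Dom}\bH^0}\big[2\Re\langle\psi,g\rangle-\langle(\bH^0+\mu V_{k,j})g,g\rangle\big],
\]
which are suprema of affine functions of $\mu$.

Suppose that $\mathbf R_\mu\psi=E^{-1}\psi$ with $E>0$, and put $\psi_a(c,\varphi)=\psi(c+a,\varphi)$. By \eqref{FK}, $\mathbf R_{\mu e^{\gamma a}}\psi_a=E^{-1}\psi_a$. Hence $\langle(\mathbf R_{\mu e^{\gamma a}}-\mathbf R_\mu)\psi,\psi_a\rangle=0$. Dividing by $a$ and letting $a\to0$ gives $\Phi'(\mu)=0$. A convex function is minimal at a critical point, so $E^{-1}\|\psi\|^2=\Phi(\mu)\leq0$. Thus $\psi=0$.
\end{proof}

\section{Scattering of the Liouville Hamiltonian}\label{sec:scat}

\subsection{A Hilbert--Schmidt estimate}
Let $\chi=1_{c<0}$ and
\[
K=\chi T_1-T_1^0\chi,\qquad K'=(1-\chi)T_1 .
\]

\begin{lemma}\label{HS}
$K$ and $K'$ are Hilbert--Schmidt operators from $\cH$ to $\cH_\delta$.
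\end{lemma}
\begin{proof}
Both operators have the form $F\mapsto e^{-Q^2/2}\E_h[F(Z_1)\Xi]$, with respectively
\[
\Xi=1_{c<0}e^{-\mu e^{\gamma c}M_1}-1_{c+B_1<0}\qquad\text{and}\qquad\Xi=1_{c\geq0}e^{-\mu e^{\gamma c}M_1}.
\]
In both cases $|\Xi|\leq1$ and $\E|\Xi|\leq Ce^{-\gamma|c|}$. This follows from the Gaussian tail of $B_1$, the inequalities $1-e^{-x}\leq x$ and $e^{-x}\leq1/x$, and the finiteness of $\E M_1$ and $\E M_1^{-1}$.

Let $k(h,h')$ be the transition density from $Z_0$ to $Z_1$ with respect to $\dd c\otimes\P$. It is a bounded heat kernel in $c$ times a product of Mehler kernels, two for each correlation $e^{-n}<1/2$. By \eqref{mehler}, $\E[k(Z_0,Z_1)^2]$ is bounded independently of $c$.

The operator has kernel $e^{-Q^2/2}k(h,h')\,\E_h[\Xi\mid Z_1=h']$. By the Jensen and Cauchy--Schwarz inequalities, its squared Hilbert--Schmidt norm is at most
\[
\int_\R e^{2\delta|c|}\,\E\big[k(Z_0,Z_1)\Xi^2\big]\dd c\leq C\int_\R e^{2\delta|c|}(\E|\Xi|)^{1/2}\dd c .
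\]
This is finite because $\delta<\gamma/4$.
\end{proof}

\subsection{Asymptotics of the resolvent}
Write $\hat F(p)=\int e^{ipc}F(c,\cdot)\dd c$. For $F\in\cH_\delta$ this is a holomorphic $L^2(\P)$-valued function on $|\Im p|<\delta$. Put
\[
E_N(p)=\tfrac12(Q^2+p^2)+N,\qquad\cO=\{p:\ \Re p>0,\ 0<\Im p<\delta\}.
\]
For $u\in\cH_\delta$ and $\la\notin[Q^2/2,\infty)$, define
\[
v_\la=(\bH-\la)^{-1}u,\qquad u^\la=\int_0^1e^{\la t}T_tu\,\dd t,\qquad\rho_\la=\chi u^\la+e^\la Kv_\la .
\]
By \eqref{weighted} and Lemma \ref{HS}, $u^\la$ and $\rho_\la$ are holomorphic in $\la$ with values in $\cH_\delta$. The spectral theorem gives $v_\la=u^\la+e^\la T_1v_\la$. Multiplying by $\chi$ and by $1-\chi$, we get
\begin{equation}\label{split}
(1-e^\la T_1^0)\chi v_\la=\rho_\la,\qquad(1-\chi)v_\la=(1-\chi)u^\la+e^\la K'v_\la .
\end{equation}
The \emph{amplitudes} of $u$ are
\[
a_N(p;u)=\pi_N\hat\rho_{E_N(p)}(p),\qquad N\in\N .
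\]
They are holomorphic in $p\in\cO$ and linear in $u$, and they satisfy $a_N(p;R_\theta u)=R_\theta a_N(p;u)$. The amplitude $a_0$ is holomorphic on the whole strip $0<\Im p<\delta$.

\begin{lemma}\label{asymptotics}
Let $I$ be a compact interval in $\R\setminus(Q^2/2+\N)$, and call $N$ open if $Q^2/2+N<\min I$. For every small enough $\kappa\in(0,\delta)$ there are $\eps_0,C>0$ such that the following holds for $\la\in I+i(0,\eps_0]$. For each open $N$, the equation $E_N(p)=\la$ has a root $p_N\in\cO$ with $\Im p_N\leq\kappa/2$, and
\[
\Big\|v_\la-\chi\sum_{N\ \rm open}\frac i{p_N}e^{-ip_Nc}a_N(p_N;u)\Big\|_\kappa\leq C\big(\|u\|_\delta+\|Kv_\la\|_\delta+\|K'v_\la\|_\delta\big).
\]
\end{lemma}
\begin{proof}
The part supported in $c\geq0$ is bounded by the second identity in \eqref{split}. It remains to treat $\chi v_\la$.

Let $D_N(p)=1-e^{\la-E_N(p)}$. The transform $\widehat{\chi v_\la}$ is holomorphic in $\Im p<0$. By the first identity in \eqref{split}, for $-\delta<\Im p<0$ we have
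\begin{equation}\label{fourier}
D_N(p)\,\pi_N\widehat{\chi v_\la}(p)=\pi_N\hat\rho_\la(p).
\end{equation}
The zeros $p=x+iy$ of $D_N$ are given by
\[
x^2-y^2=2(\Re\la-N)-Q^2,\qquad xy=\Im\la+2\pi j,\qquad j\in\Z .
\]
If $j\neq0$, or if $N$ is not open, they satisfy $|y|\geq d$ for some $d>0$ that is uniform over $\la\in I+i[0,1]$. Take $\kappa<\min(d,\delta)$, and take $\eps_0\le1$ so small that $\Im p_N\leq\kappa/2$ for open $N$. In the strip $|\Im p|\leq\kappa$ the only zeros are then the simple zeros $\pm p_N$ with $N$ open. In this strip $D_N(p)\to1$ as $N+|p|\to\infty$. By compactness, $|D_N|\geq C^{-1}$ on the line $\Im p=\kappa$, uniformly in $N$ and $\la$.

By \eqref{fourier}, $\sum_N\pi_N\hat\rho_\la/D_N$ continues $\widehat{\chi v_\la}$ meromorphically to the strip. The points $-p_N$ are not poles, since they lie in the lower half-plane. As $D_N'(p_N)=p_N$, the polar part at $p_N$ is
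\[
\frac{a_N(p_N;u)}{p_N(p-p_N)},
\]
which is the transform of $\frac i{p_N}\chi e^{-ip_Nc}a_N(p_N;u)$. Subtracting these polar parts leaves a function holomorphic in the strip. For fixed $\la$ its $L^2$ norms on horizontal lines are bounded, and on the line $\Im p=\kappa$ its norm is at most $C\|\rho_\la\|_\delta$. The Paley--Wiener theorem gives the required bound on $c<0$.
\end{proof}

\subsection{The Plancherel formula}

\begin{proposition}\label{plancherel}
Let $u,u'\in\cH_\delta$, and suppose that all their amplitudes extend continuously to $\cO\cup(0,\infty)$. Then
\[
\langle u,u'\rangle=\frac1{2\pi}\sum_{N\geq0}\int_0^\infty\langle a_N(P;u),a_N(P;u')\rangle_{L^2(\P)}\,\dd P .
\]
\end{proposition}
\begin{proof}
By polarization we may take $u'=u$. For $g\in\cH$, let $\mathfrak m_g$ be the spectral measure of $\bH$ for the pair $(u,g)$. It has no atoms, by Proposition \ref{hamiltonian}. A residue computation gives
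\[
\eps\int_\R|\langle v_{E+i\eps},g\rangle|^2\dd E=\iint\frac{2\pi i\eps}{y-x+2i\eps}\,\mathfrak m_g(\dd x)\,\overline{\mathfrak m_g}(\dd y).
\]
This is at most $\pi\|u\|^2\|g\|^2$, and it tends to $0$ with $\eps$ by dominated convergence (Wiener's theorem). Take $g=K^*e_j$, where $(e_j)$ is an orthonormal basis of $\cH_\delta$, and sum over $j$. Do the same for $K'$. Lemma \ref{HS} and dominated convergence yield
\begin{equation}\label{wiener}
\lim_{\eps\to0}\ \eps\int_\R\big(\|Kv_{E+i\eps}\|_\delta^2+\|K'v_{E+i\eps}\|_\delta^2\big)\dd E=0 .
\end{equation}

Let $I$ be as in Lemma \ref{asymptotics}. Stone's formula reads
\[
\mathfrak m_u(I)=\lim_{\eps\to0}\frac\eps\pi\int_I\|v_{E+i\eps}\|^2\dd E .
\]
By Lemma \ref{asymptotics} and \eqref{wiener}, we may replace $v_{E+i\eps}$ here by the sum of plane waves. These are orthogonal, $\|\chi e^{-ip_Nc}\|^2=1/(2\Im p_N)$, and $\eps=\Re p_N\Im p_N$. Therefore
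\begin{align*}
\mathfrak m_u(I)&=\lim_{\eps\to0}\sum_{N\ \rm open}\int_I\frac{\Re p_N}{2\pi|p_N|^2}\|a_N(p_N;u)\|^2\dd E\\
&=\frac1{2\pi}\sum_N\int_{\{P>0:\,E_N(P)\in I\}}\|a_N(P;u)\|^2\dd P,
\end{align*}
where the last step uses the continuity of the amplitudes and $\dd E=P\,\dd P$. Since $\mathfrak m_u$ has no atoms, exhausting $\R\setminus(Q^2/2+\N)$ by such intervals proves the formula.
\end{proof}

\section{Conformal Ward identities}\label{sec:ward}

Fix $r\in(0,1)$. For $p\in\cO$ put $\Delta=(Q^2+p^2)/4$ and
\[
A_{m,n}(p)=r^{-E_{m+n}(p)}\,\pi_{m,n}\,a_{m+n}(p;u_r)\in\cP_{m,n},
\]
with $A_{m,n}=0$ if $m$ or $n$ is negative. We write $C_{12}(p)=\DOZZ(\alpha_1,\alpha_2,Q+ip)$. The quantities $A'_{m,n}$ and $C_{43}$ are defined in the same way from $u'_r$.

\subsection{The primary amplitude}

\begin{proposition}\label{primary}
$A_{0,0}(p)=\frac12C_{12}(p)$.
\end{proposition}
\begin{proof}
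By analytic continuation, it suffices to prove $a_0(p;u_r)=\frac12r^{E_0(p)}C_{12}(p)$ for $p=i\kappa$ with $0<\kappa<\delta$. Put $\alpha=Q-\kappa$ and $\la_0=E_0(i\kappa)=2\Delta_\alpha$. Girsanov's theorem applied to \eqref{Tf} gives
\[
e^{\la_0t}\,T_t(e^{-\kappa c})=e^{-\kappa c}\,\E_h\exp\Big(-\mu\int_{e^{-t}<|x|<1}|x|^{-\gamma\alpha}\cM(\dd x)\Big).
\]
As $t\to\infty$ this decreases to $U_{\alpha,0}$, the state with one insertion at the origin. The function $u_re^{-\kappa c}$ is integrable by Lemma \ref{states}, and $\alpha_1+\alpha_2+\alpha>2Q$. So the symmetry of $T_t$, together with \eqref{glue} and \eqref{dozz}, shows that
\[
m(t):=e^{\la_0t}\int(T_tu_r)\,e^{-\kappa c}\,\dd c\,\dd\P\quad\text{decreases to}\quad\int u_rU_{\alpha,0}\,\dd c\,\dd\P=\tfrac12r^{\la_0}C_{12}(i\kappa).
\]

For real $\la<\la_0$ we have $v_\la=\int_0^\infty e^{\la t}T_tu_r\,\dd t$. By \eqref{weighted}, this vector lies in $\cH_{\kappa'}$ for some $\kappa'>\kappa$. We may therefore integrate the first identity in \eqref{split} against $e^{-\kappa c}\dd c\,\dd\P$, which gives
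\[
\pi_0\hat\rho_\la(i\kappa)=(1-e^{\la-\la_0})\Big[\int_0^\infty e^{(\la-\la_0)t}m(t)\dd t-\int(1-\chi)v_\la e^{-\kappa c}\,\dd c\,\dd\P\Big].
\]
Let $\la\uparrow\la_0$. Since $\la_0<Q^2/2$, the last integral stays bounded and the left side tends to $a_0(i\kappa;u_r)$. The right side tends to $m(\infty)$.
\end{proof}

\subsection{The free Virasoro action}
Identify each Wick monomial with the ordinary monomial in independent variables $\varphi_j,\bar\varphi_j$, and write $\partial_j=\partial/\partial\varphi_j$. Since $\E|\varphi_j|^2=1/(2j)$, the adjoint of $\partial_j$ is multiplication by $2j\varphi_j$. For $k\geq1$ and $p\in\C$, define
\begin{equation}\label{Lk}
L_k=\sum_{j\geq1}j\varphi_j\partial_{j+k}+\tfrac12(kQ+ip)\partial_k-\tfrac14\sum_{0<j<k}\partial_j\partial_{k-j}.
\end{equation}
It maps $\cP_{m,n}$ to $\cP_{m-k,n}$. Define $\tilde L_k$ by the same formula in the variables $\bar\varphi_j$.

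For real $p$, put $J_j=\frac i{\sqrt2}\partial_j$ and $J_{-j}=J_j^*$ for $j\ge1$, and $J_0=p/\sqrt2$. Then $[J_j,J_l]=j\delta_{j,-l}$ and
\[
L_k=\tfrac12\sum_{j\in\Z}J_{k-j}J_j-\tfrac{iQ}{\sqrt2}\,kJ_k .
\]
This is the oscillator representation of \cite[Section 3.4]{KR}. Together with $L_{-k}=L_k^*$ and $L_0=\Delta+\sum_{j>0}J_{-j}J_j$, these operators satisfy the Virasoro relations with central charge $1+6Q^2$. The constant $1$ is a highest weight vector of weight $\Delta$. The same holds for the $\tilde L_k$, and the two families commute.

For a polynomial $\psi$, put $T_f^p\psi=e^{ipc}T_f^0(e^{-ipc}\psi)$. We shall use the maps
\[
f_\eta(z)=q(z+\eta z^{k+1}),\qquad 0<q<1,\quad\eta\in\C\text{ small}.
\]

\begin{lemma}\label{free}
For $\psi\in\cP_{m,n}$, the function $T^p_{f_\eta}\psi$ is a polynomial in the nonzero modes and in $\eta,\bar\eta$. At $\eta=0$,
\[
\partial_\eta T^p_{f_\eta}\psi=q^{2\Delta+m+n-k}L_k\psi,\qquad\partial_{\bar\eta}T^p_{f_\eta}\psi=q^{2\Delta+m+n-k}\tilde L_k\psi .
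\]
\end{lemma}
\begin{proof}
Let $\ell$ be the linear form on harmonic functions with $\ell(1)=t_0=Q-ip$, $\ell(z^j)=t_j$ and $\ell(\bar z^j)=\tilde t_j$, where finitely many $t_j,\tilde t_j$ are nonzero. Then
\[
\wick{e^{\ell(h)}}=e^{\ell(h)-\frac12\ell^{\otimes2}(G_\T)}
\]
is $e^{t_0c}$ times the generating function of the Wick monomials, and $\partial_j$ acts on it as multiplication by $t_j$. By \eqref{covY},
\[
\E_h\big[\wick{e^{\ell(h_f)}}\big]=\wick{e^{\ell(h\circ f)}}\ \exp\Big(Q\,\ell(\ln|f'|)-\tfrac12\ell^{\otimes2}\Big(\ln\Big|\frac{f(x)-f(y)}{x-y}\Big|\Big)\Big).
\]
Expanding in $t_j,\tilde t_j$ gives the first claim.

For $f=f_\eta$, the factor $q$ multiplies $\varphi_j,\bar\varphi_j$ by $q^j$ and contributes the constant $q^{Qt_0-t_0^2/2}=q^{2\Delta}$. Its effect is thus to apply $q^{2\Delta+\mathbf P}$ to the result for $q=1$. For $q=1$, the derivative in $\eta$ of the right side at $\eta=0$ is
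\[
\wick{\Big(\sum_{j\geq1}j\varphi_jt_{j+k}+\tfrac Q2(k+1)t_k-\tfrac14\sum_{j=0}^kt_jt_{k-j}\Big)e^{\ell(h)}}\ .
\]
Substituting $t_0=Q-ip$ gives \eqref{Lk}. The derivative in $\bar\eta$ is computed in the same way.
\end{proof}

\subsection{Conformal maps and plane waves}
Let $\cL_\kappa=L^2(e^{2\kappa|c|}\dd c;L^1(\P))$. This space contains $\cH_\kappa$.

\begin{lemma}\label{waves}
There is $q\in(0,1)$ such that, for each $k\geq1$ and all small enough $\eta$, the map $f=f_\eta$ has the following properties.
\begin{enumerate}
\item $T_f$ is bounded from $\cH_\kappa$ to $\cL_\kappa$ for every $\kappa\geq0$.
\item If $\psi$ is a polynomial and $\Im p>0$, then $T_f(\chi e^{-ipc}\psi)-\chi e^{-ipc}T_f^p\psi\in\cL_\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take $q=e^{-\tau}/2$, with $\tau\geq1$ to be chosen. Then $f(z)=g(e^{-\tau}z)$, where $g(z)=\frac12(z+\eta e^{k\tau}z^{k+1})$. We require $|\eta|e^{k\tau}\leq\frac1{2(k+1)}$, so that $|2g'-1|\leq\frac12$ on $\overline\D$.

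By the Cauchy--Schwarz inequality and \eqref{mehler}, for every harmonic $h$ we have
\[
T_\tau^0|F|(h)\leq\Lambda(\varphi)F_*(c),\qquad\Lambda(\varphi)^2=C\exp\sum_{n\geq1}e^{-2n\tau}(x_n^2+y_n^2).
\]
Here $F_*$ is the convolution of $c\mapsto\|F(c,\cdot)\|_{L^2(\P)}$ with the heat kernel at time $\tau$. Write $h_g=c+\xi+\varphi^g$ with $\varphi^g(0)=0$. The pair $(\xi,\varphi^g)$ is Gaussian and does not depend on $c$. Since $|T_fF|\leq T_g^0T_\tau^0|F|$, Minkowski's inequality gives
\[
\|T_fF\|_{\cL_\kappa}\leq C\,\E\big[e^{(Q+\kappa)|\xi|}\Lambda(\varphi^g)\big]\,\|F\|_\kappa .
\]
It remains to show that $\E\Lambda(\varphi^g)^2<\infty$.

The field $h_g-c$ has mean $Q\ln|g'|$. By \eqref{covY}, its covariance is $G_\T(x,y)-\ln|\frac{g(x)-g(y)}{x-y}|$. Both are bounded on $|x|,|y|\leq\frac12$, independently of $\tau,k,\eta$. Taking Fourier coefficients on the circle of radius $\frac12$, we find that the coordinates of $\varphi^g$ satisfy $\E(x_n^2+y_n^2)\leq Cn4^n$.

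Choose $\tau$ so large that $\zeta_n=2^ne^{-2n\tau}(x_n^2+y_n^2)$ has mean at most $1/8$ for every $n$. Each $\zeta_n$ is a sum of two squares of Gaussian variables, so $\E e^{\zeta_n}\leq C$. Jensen's inequality gives
\[
\E\exp\sum_n2^{-n}\zeta_n\leq\sum_n2^{-n}\E e^{\zeta_n}<\infty .
\]

(2) Now write $h_f=c+\xi+\varphi^f$ with $\varphi^f(0)=0$. The difference in the statement equals
\[
e^{-ipc}\,\E_h\Big[e^{(Q-ip)\xi}\psi(\varphi^f)\big(1_{c+\xi<0}\,e^{-\mu\cM(\D\setminus f(\D))}-1_{c<0}\big)\Big].
\]
The last factor is bounded by $1$. The mean of its modulus is $O(e^{\gamma c})$ for $c<0$, and it is at most the Gaussian tail $\P(\xi<-c)$ for $c\geq0$. By the Cauchy--Schwarz inequality, the $L^1(\P)$ norm of the difference is $O(e^{-\gamma|c|/2})$. Since $\delta<\gamma/2$, this proves (2).
\end{proof}

\subsection{The Ward identities}

\begin{proposition}\label{ward}
For $p\in\cO$, $k\geq1$ and $m,n\in\N$,
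\begin{align*}
L_kA_{m,n}&=(\Delta+m-k-\Delta_1+k\Delta_2)\,A_{m-k,n},\\
\tilde L_kA_{m,n}&=(\Delta+n-k-\Delta_1+k\Delta_2)\,A_{m,n-k}.
\end{align*}
\end{proposition}
\begin{proof}
\emph{Step 1: the resolvent as a Mellin transform.} For $s\in\Z$, let $\Pi_s=\frac1{2\pi}\int_0^{2\pi}e^{-is\theta}R_\theta\,\dd\theta$. For $\la\notin[Q^2/2,\infty)$ put $\sigma=(\la+s)/2$, $\tilde\sigma=(\la-s)/2$ and
\[
W(\sigma,\tilde\sigma)=r^{-\la}(\bH-\la)^{-1}\Pi_su_r .
\]
Write $w^{-\sigma}\bar w^{-\tilde\sigma}$ for $|w|^{-\la}e^{-is\arg w}$. By \eqref{dil} and Lemma \ref{states}, for $\Re\la<0$ we have the convergent $\cH_\delta$-valued integral
\[
W(\sigma,\tilde\sigma)=\int_{|w|<r}u_w\,w^{-\sigma}\bar w^{-\tilde\sigma}\frac{\dd^2w}{2\pi|w|^2}.
\]

\emph{Step 2: change of variables.} Let $f=f_\eta$ be as in Lemma \ref{waves}. Apply $T_f$ under the integral, use Lemma \ref{covariance}, and substitute $\zeta=f(w)$. This gives
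\[
T_fW(\sigma,\tilde\sigma)=\int_{f(r\D)}u_\zeta\,\zeta^{-\sigma}\bar\zeta^{-\tilde\sigma}\,\Theta_\sigma(\zeta)\tilde\Theta_{\tilde\sigma}(\zeta)\frac{\dd^2\zeta}{2\pi|\zeta|^2},
\]
where, with principal branches,
\[
\Theta_\sigma(f(w))=\Big(\frac{f(w)}w\Big)^\sigma\Big(\frac{qw}{f(w)}\Big)^{\Delta_1}\Big(\frac{wf'(w)}{f(w)}\Big)^{\Delta_2-1},\qquad\tilde\Theta_\sigma=\overline{\Theta_{\bar\sigma}} .
\]
Write $\Theta_\sigma=\sum\theta_j(\sigma)\zeta^j$ and $\tilde\Theta_\sigma=\sum\tilde\theta_l(\sigma)\bar\zeta^l$. For any integer $J\geq1$, Taylor's formula yields
\begin{equation}\label{mellin}
T_fW(\sigma,\tilde\sigma)=\sum_{j+l<J}\theta_j(\sigma)\tilde\theta_l(\tilde\sigma)\,W(\sigma-j,\tilde\sigma-l)+\mathcal R(\la).
\end{equation}
Here $\mathcal R(\la)$ is the integral over $|\zeta|<r$ of $u_\zeta$ against a function that is entire in $\la$ and is $O(|\zeta|^{J-\Re\la-2})$, locally uniformly in $\la$. By Lemma \ref{states}, $\mathcal R$ is holomorphic on $\Re\la<J$ with values in $\cH_\delta$. By Lemma \ref{waves}(1), the other terms are holomorphic off $[Q^2/2,\infty)$ with values in $\cL_0$. Hence \eqref{mellin} holds on the connected set $\{\Re\la<J\}\setminus[Q^2/2,\infty)$.

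\emph{Step 3: comparison of plane waves.} Fix $P>0$ with $P^2/2\notin\N$, and let $p=P+i\eps$. Take $\sigma=\Delta+m$ and $\tilde\sigma=\Delta+n$, so that $\la=E_{m+n}(p)$. Take $J>E_{m+n}(P)$. For small $\eps>0$, Lemma \ref{asymptotics} applies to all the $W$'s in \eqref{mellin}, with a common $\kappa$. Modulo $\cH_\kappa$, each of them is a finite sum of waves $\chi e^{-ip'c}\psi$ with $0<\Im p'<\kappa$ and $\psi$ a polynomial.

In $W(\sigma-j,\tilde\sigma-l)$, the exponent $p'=p$ can occur only at level $N=m+n-j-l$. At that level $\Pi_{s-j+l}$ acts as $\pi_{m-j,n-l}$. So the coefficient of $\chi e^{-ipc}$ is $\frac ipA_{m-j,n-l}(p)$. By Lemma \ref{waves}, $T_fW(\sigma,\tilde\sigma)$ is also a finite sum of such waves modulo $\cL_\kappa$, and there the coefficient of $\chi e^{-ipc}$ is $\frac ipT_f^pA_{m,n}(p)$.

Waves with distinct exponents are linearly independent modulo $\cL_\kappa$. Indeed, the Fourier transform of a wave has a pole at $p'$, whereas that of an element of $\cL_\kappa$ is holomorphic in $|\Im p'|<\kappa$. Thus \eqref{mellin} implies the identity between polynomials
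\begin{equation}\label{finite}
T_f^pA_{m,n}=\sum_{j\leq m,\ l\leq n}\theta_j(\Delta+m)\,\tilde\theta_l(\Delta+n)\,A_{m-j,n-l}.
\end{equation}

\emph{Step 4: differentiation.} The function $\Theta_\sigma$ is holomorphic in $\eta$, and $\tilde\Theta_\sigma$ is antiholomorphic in $\eta$. Moreover
\[
\Theta_\sigma(\zeta)=q^\sigma+\eta\,q^{\sigma-k}(\sigma-k-\Delta_1+k\Delta_2)\,\zeta^k+O(\eta^2).
\]
Apply $\partial_\eta$ and $\partial_{\bar\eta}$ to \eqref{finite} at $\eta=0$, and use Lemma \ref{free}. The factors $q^{2\Delta+m+n-k}$ cancel, and we obtain the two identities for $p=P+i\eps$ with $\eps$ small. They extend to $\cO$ by holomorphy.
\end{proof}

\begin{corollary}\label{gram}
The functions $A_{m,n}$ and $A'_{m,n}$ extend continuously to $\cO\cup(0,\infty)$. For $P>0$,
\[
\langle A_{m,n}(P),A'_{m,n}(P)\rangle_{L^2(\P)}=\tfrac14\,C_{12}(P)\,\overline{C_{43}(P)}\;\beta_m(P)\beta_n(P).
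\]
\end{corollary}
\begin{proof}
Iterating Proposition \ref{ward} and using Proposition \ref{primary}, we get for $|\nu|=m$ and $|\tilde\nu|=n$
\begin{equation}\label{system}
L_\nu\tilde L_{\tilde\nu}A_{m,n}(p)=\tfrac12C_{12}(p)\,\omega_{12}(\nu)\,\omega_{12}(\tilde\nu),
\end{equation}
where $\omega_{12}$ is given by \eqref{omega} with $\Delta=(Q^2+p^2)/4$. The dimension of $\cP_{m,n}$ is the number of pairs $(\nu,\tilde\nu)$. So \eqref{system} is a square linear system for $A_{m,n}(p)$, and its matrix is polynomial in $p$.

At $p=P>0$, the system prescribes the scalar products with the vectors $L_{-\nu}\tilde L_{-\tilde\nu}1$. Their Gram matrix is $S_P(\nu,\nu')S_P(\tilde\nu,\tilde\nu')$, which is invertible, so these vectors form a basis of $\cP_{m,n}$. Hence the system is invertible near $P$. Its right side is holomorphic near $P$ (Appendix \ref{app}), which gives the continuous extension. The same applies to $A'_{m,n}$. Expanding the scalar product in this basis with the inverse Gram matrix gives the formula.
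\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Write $z=r^2e^{i\theta}$ and $w=re^{i\theta}$ with $0<r<1$, so that $u_w=R_\theta u_r$. By Lemma \ref{states} and Corollary \ref{gram}, Proposition \ref{plancherel} applies to $u_w$ and $u_r'$. Their amplitudes are
\[
a_N(P;u_w)=r^{E_N(P)}\sum_{m+n=N}e^{i(m-n)\theta}A_{m,n}(P),\qquad a_N(P;u'_r)=r^{E_N(P)}\sum_{m+n=N}A'_{m,n}(P).
\]
We have $r^{2E_{m+n}(P)}e^{i(m-n)\theta}=|z|^{2\Delta_{Q+iP}}z^m\bar z^n$. So \eqref{fourpoint} and Corollary \ref{gram} give
\begin{equation}\label{final}
|z|^{2\Delta_1+2\Delta_2}\cG(z)=\frac1{8\pi}\sum_{m,n}\int_0^\infty C_{12}(P)\overline{C_{43}(P)}\,|z|^{2\Delta_{Q+iP}}\,\beta_m(P)z^m\,\beta_n(P)\bar z^n\,\dd P .
\end{equation}

Next apply Proposition \ref{plancherel} to $\|u_r\|^2$ and $\|u_r'\|^2$. Corollary \ref{gram} and the Cauchy--Schwarz inequality yield
\[
\frac1{8\pi}\int_0^\infty|C_{12}(P)C_{43}(P)|\,|z|^{2\Delta_{Q+iP}}\Big(\sum_n|\beta_n(P)||z|^n\Big)^2\dd P\leq\|u_r\|\,\|u'_r\|<\infty .
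\]
The product $C_{12}(P)C_{43}(P)$ does not vanish for $P>0$. Letting $|z|\to1$ along a sequence, we conclude that $\mathcal F_P$ converges in $\D$ for almost every $P$. The same bound lets us exchange sum and integral in \eqref{final}. Since the $\beta_n$ are real, the double sum equals $|\mathcal F_P(z)|^2$.

Finally, $\cG(z)$ is real, so we may conjugate \eqref{final}. We have
\[
\overline{C_{12}(P)}\,C_{43}(P)=\DOZZ(\alpha_1,\alpha_2,Q-iP)\,\DOZZ(Q+iP,\alpha_3,\alpha_4),
\]
and the formula of Theorem \ref{main} follows. \qed

\appendix
\section{The DOZZ formula}\label{app}

Let $\Upsilon$ be the entire function given for $0<\Re x<Q$ by
\[
\ln\Upsilon(x)=\int_0^\infty\Big[\big(\tfrac Q2-x\big)^2e^{-t}-\frac{\sinh^2\big((\frac Q2-x)\frac t2\big)}{\sinh(\frac{\gamma t}4)\sinh(\frac t\gamma)}\Big]\frac{\dd t}t .
\]
It is real on $\R$, its zeros are $(-\frac\gamma2\N-\frac2\gamma\N)\cup(Q+\frac\gamma2\N+\frac2\gamma\N)$, and $\Upsilon'(0)\neq0$. With $s=\alpha_1+\alpha_2+\alpha_3$,
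\begin{multline*}
\DOZZ(\alpha_1,\alpha_2,\alpha_3)=\Big(\pi\mu\,\frac{\Gamma(\gamma^2/4)}{\Gamma(1-\gamma^2/4)}\Big(\frac\gamma2\Big)^{2-\gamma^2/2}\Big)^{(2Q-s)/\gamma}\\
\times\frac{\Upsilon'(0)}{\Upsilon(s/2-Q)}\prod_{j=1}^3\frac{\Upsilon(\alpha_j)}{\Upsilon(s/2-\alpha_j)} .
\end{multline*}
This function is symmetric and commutes with complex conjugation. For $\alpha_1,\alpha_2\in(0,Q)$, all its zeros and poles in $\alpha_3$ are real. In particular $C_{12}$ and $C_{43}$ are holomorphic and nonzero on $\Re p>0$.

\begin{thebibliography}{GKRV2}
\bibitem[BGKR]{BGKR} G. Baverez, C. Guillarmou, A. Kupiainen, R. Rhodes, \emph{Semigroup of annuli in Liouville CFT}, arXiv:2403.10914.
\bibitem[BGKRV]{BGKRV} G. Baverez, C. Guillarmou, A. Kupiainen, R. Rhodes, V. Vargas, \emph{The Virasoro structure and the scattering matrix for Liouville conformal field theory}, arXiv:2204.02745.
\bibitem[BPZ]{BPZ} A. Belavin, A. Polyakov, A. Zamolodchikov, \emph{Infinite conformal symmetry in two-dimensional quantum field theory}, Nucl. Phys. B 241 (1984).
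\bibitem[Ber]{Ber} N. Berestycki, \emph{An elementary approach to Gaussian multiplicative chaos}, Electron. Commun. Probab. 22 (2017).
\bibitem[CT]{CT} T. Curtright, C. Thorn, \emph{Conformally invariant quantization of the Liouville theory}, Phys. Rev. Lett. 48 (1982).
\bibitem[DKRV]{DKRV} F. David, A. Kupiainen, R. Rhodes, V. Vargas, \emph{Liouville quantum gravity on the Riemann sphere}, Comm. Math. Phys. 342 (2016).
\bibitem[DO]{DO} H. Dorn, H.-J. Otto, \emph{Two- and three-point functions in Liouville theory}, Nucl. Phys. B 429 (1994).
\bibitem[DS]{DS} B. Duplantier, S. Sheffield, \emph{Liouville quantum gravity and KPZ}, Invent. Math. 185 (2011).
\bibitem[GKRV]{GKRV} C. Guillarmou, A. Kupiainen, R. Rhodes, V. Vargas, \emph{Conformal bootstrap in Liouville theory}, Acta Math. 233 (2024), 33--194; arXiv:2005.11530.
\bibitem[GKRV2]{GKRV2} C. Guillarmou, A. Kupiainen, R. Rhodes, V. Vargas, \emph{Segal's axioms and bootstrap for Liouville theory}, arXiv:2112.14859.
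\bibitem[GRW]{GRW} C. Guillarmou, R. Rhodes, B. Wu, \emph{Conformal bootstrap for surfaces with boundary in Liouville CFT. Part II: spectral resolution and bootstrap}, arXiv:2610.03539.
\bibitem[KR]{KR} V. Kac, A. Raina, \emph{Bombay lectures on highest weight representations of infinite dimensional Lie algebras}, World Scientific, 1987.
\bibitem[KRV]{KRV} A. Kupiainen, R. Rhodes, V. Vargas, \emph{Integrability of Liouville theory: proof of the DOZZ formula}, Ann. of Math. 191 (2020), 81--166.
\bibitem[Mel]{Mel} R. Melrose, \emph{The Atiyah--Patodi--Singer index theorem}, A K Peters, 1993.
\bibitem[RS]{RS} M. Reed, B. Simon, \emph{Methods of modern mathematical physics}, vols. I--IV, Academic Press.
\bibitem[RV]{RV} R. Rhodes, V. Vargas, \emph{Gaussian multiplicative chaos and applications: a review}, Probab. Surv. 11 (2014).
\bibitem[She]{She} S. Sheffield, \emph{Gaussian free fields for mathematicians}, Probab. Theory Related Fields 139 (2007).
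\bibitem[Tes]{Tes} J. Teschner, \emph{Liouville theory revisited}, Class. Quantum Grav. 18 (2001).
\bibitem[WX]{WX} B. Wu, S. Xu, \emph{Ward identities: a geometric point of view and applications}, arXiv:2608.11550.
\bibitem[ZZ]{ZZ} A. Zamolodchikov, Al. Zamolodchikov, \emph{Conformal bootstrap in Liouville field theory}, Nucl. Phys. B 477 (1996).
\end{thebibliography}

\end{document}
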